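\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[sort]{cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Scal}{\mathcal S}

\begin{document}

\title{When chromatic polynomials coincide with list-color functions:
a short proof by Kempe changes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simple graph with maximum degree $\Delta$. Zhang and Dong recently
showed that the list-color function $P_\ell(G,k)$ equals the chromatic polynomial
$P(G,k)$ whenever $k\ge 23.41\Delta$, and gave a lower bound on $P(G,L)/P(G,k)$
for every $k$-assignment $L$. In this paper, we give a short and self-contained
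proof of their theorem, using only a Kempe change, greedy coloring and an average
over pairs of colors. The proof works for all $k\ge 5\Delta$ and also strengthens
the lower bound.
\end{abstract}

\smallskip
\noindent\textbf{Keywords:} chromatic polynomial; list-color function;
list-coloring; Kempe change

\smallskip
\noindent\textbf{Mathematics Subject Classification:} 05C15, 05C30, 05C31

\section{Introduction}

All graphs in this article are finite and simple. A graph $G$ has vertex set
$V(G)$ and edge set $E(G)$, and $G[U]$ is its subgraph induced by
$U\subseteq V(G)$. Colors are elements of the set $\N$ of positive integers.

A \emph{proper coloring} of $G$ gives each vertex a color so that adjacent
vertices receive different colors. For $k\in\N$, the number of proper colorings
with colors from $\{1,\dots,k\}$ is the value $P(G,k)$ of Birkhoff's
\emph{chromatic polynomial}~\cite{Birkhoff}.

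In list-coloring, which is due to Vizing~\cite{Vizing} and to Erd\H{o}s, Rubin and
Taylor~\cite{ERT}, the available colors may vary from vertex to vertex. A
\emph{$k$-assignment} $L$ gives each vertex $v$ a set $L(v)$ of $k$ colors. A
proper coloring that colors every vertex $v$ from $L(v)$ is an
\emph{$L$-coloring}, and $P(G,L)$ is the number of these. The \emph{list-color
function} $P_\ell(G,k)$ is the least value of $P(G,L)$ among all $k$-assignments
$L$. Taking all lists equal shows that
\begin{equation}\label{eq:trivial}
P_\ell(G,k)\le P(G,k).
\end{equation}
The question of when \eqref{eq:trivial} is an equality goes back to Kostochka and
Sidorenko~\cite{KS}. Its first general answer is due to Donner.

\begin{theorem}[\cite{Donner}]
Every graph $G$ satisfies $P_\ell(G,k)=P(G,k)$ for all but finitely many
$k\in\N$.
\end{theorem}

Write $\tau(G)$ for the least positive integer from which on equality holds in
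\eqref{eq:trivial}. Thomassen~\cite{Thomassen} bounded $\tau(G)$ by
$|V(G)|^{10}+1$. Wang, Qian and Yan~\cite{WQY} found a bound linear in $|E(G)|$,
which Dong and Zhang~\cite{DZ} lowered to $\max\{|E(G)|-1,1\}$. In 2026, Zhang and
Dong obtained a bound linear in the maximum degree, as conjectured in~\cite{DZ}.

\begin{theorem}[\cite{ZD}]\label{thm:ZD}
If $G$ is connected with maximum degree $\Delta\ge3$, and $L$ is a $k$-assignment
of $G$ with $k\ge 23.41\Delta$, then
\[
P(G,L)\ge P(G,k)\exp\Bigg(\frac{10^{-6}}{k^2}
\sum_{uv\in E(G)}|L(u)\setminus L(v)|\Bigg).
\]
In particular, $P_\ell(G,k)=P(G,k)$ for all integers $k\ge 23.41\Delta$.
\end{theorem}

The proof in~\cite{ZD} expands $P(G,k)$ and $P(G,L)$ as signed sums over families
of disjoint connected vertex sets, following Sokal~\cite{Sokal}. It bounds the
terms by counting subtrees, proves a non-vanishing criterion for such sums, and
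estimates a logarithmic derivative along an interpolation between the two. In this
paper, we work directly with colorings and need none of these steps. We prove the
following result, which contains Theorem~\ref{thm:ZD}.

\begin{theorem}\label{thm:main}
If $G$ has maximum degree $\Delta\ge1$, and $L$ is a $k$-assignment of $G$ with
$k\ge5\Delta$, then
\begin{equation}\label{eq:main}
P(G,L)\ge P(G,k)\exp\Bigg(\frac{1}{14k^2}
\sum_{uv\in E(G)}|L(u)\setminus L(v)|\Bigg).
\end{equation}
In particular, $P_\ell(G,k)=P(G,k)$ for all integers $k\ge5\Delta$.
\end{theorem}

The idea is to make the lists more alike by choosing two colors $a$ and $b$, and
replacing $b$ by $a$ in every list that contains $b$ but not $a$. Such a
\emph{compression} can increase the number of colorings. We show that, as long as
two adjacent vertices have different lists, some compression decreases both the
number of colorings and the sum in \eqref{eq:main}.

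The individual tools are known. Knox and Mohar~\cite{KM} used compressions of list
assignments to bound the number of list-colorings from above. Kirov and
Naimi~\cite[Lemma~2]{KN} reduced the number of list-colorings by exchanging two
colors in all lists on one side of a cut edge. The exchange of colors in
Lemma~\ref{lem:kempe} is that of Kempe~\cite{Kempe}. Recoloring estimates like
those in Lemmas~\ref{lem:greedy} and~\ref{lem:edge} are standard for random
colorings (see, e.g., \cite{GK}), and we exclude bad events one at a time as in
the proof of the Local Lemma~\cite{EL}. The step that makes these tools suffice is
the choice of $a$ and $b$ in Lemma~\ref{lem:pair}. No result from the literature
is assumed below.

In Section~\ref{sec2}, we choose the two colors and define the compression. In
Section~\ref{sec3}, we compare the numbers of colorings before and after the
compression, and deduce Theorem~\ref{thm:main}.

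\section{Preliminary results}\label{sec2}

From now on, $G=(V,E)$ has maximum degree $\Delta\ge1$, and $L$ is a
$k$-assignment of $G$ with $k\ge5\Delta$. Put $p=1/(k-\Delta)$, so that
\begin{equation}\label{eq:p}
p\le\Delta p\le\frac14\qquad\text{and}\qquad p\le\frac{5}{4k}.
\end{equation}
For $uv\in E$, let $\alpha(uv)=|L(u)\setminus L(v)|=|L(v)\setminus L(u)|$, and let
$D(L)=\sum_{uv\in E}\alpha(uv)$.

Given an ordered pair $(a,b)$ of distinct colors, let $A$, $B$ and $C$ be the sets
of vertices $v$ for which $L(v)\cap\{a,b\}$ equals $\{a\}$, $\{b\}$ and $\{a,b\}$,
respectively. An \emph{$(a,b)$-link} of length $s\ge1$ is a path
$v_0v_1\cdots v_s$ in $G$ with
\[
v_0\in A,\qquad v_1,\dots,v_{s-1}\in C,\qquad v_s\in B.
\]
Let $n_s(a,b)$ be the number of $(a,b)$-links of length $s$. Thus $n_1(a,b)$
counts the edges between $A$ and $B$. These edges will work in our favor, while
the links of even length will work against us. We measure the latter by
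\[
W(a,b)=\sum_{s=2,4,6,\dots}p^{s+1}n_s(a,b).
\]

\begin{lemma}\label{lem:pair}
If $D(L)>0$, then some pair $(a,b)$ satisfies $n_1(a,b)\ge1$ and
$W(a,b)\le\frac{5}{12k^2}\,n_1(a,b)$.
\end{lemma}

\begin{proof}
Let $N_s=\sum_{(a,b)}n_s(a,b)$. An ordered pair $(u,v)$ of adjacent vertices forms
an $(a,b)$-link exactly when $a\in L(u)\setminus L(v)$ and
$b\in L(v)\setminus L(u)$. Summing over all such $(u,v)$ gives
\[
N_1=\sum_{(u,v)}\alpha(uv)^2>0.
\]
If $v_0v_1\cdots v_s$ is an $(a,b)$-link, then $b\in L(v_1)\setminus L(v_0)$ and
$a\in L(v_{s-1})\setminus L(v_s)$. So the number of pairs $(a,b)$ for which a
given directed path $v_0v_1\cdots v_s$ is a link is at most
\[
\alpha(v_0v_1)\,\alpha(v_{s-1}v_s)
\le\tfrac12\alpha(v_0v_1)^2+\tfrac12\alpha(v_{s-1}v_s)^2.
\]
Each $(u,v)$ is the first edge of at most $\Delta^{s-1}$ directed paths of length
$s$, and the last edge of at most $\Delta^{s-1}$ of them. Hence
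$N_s\le\Delta^{s-1}N_1$, and by \eqref{eq:p},
\[
\sum_{(a,b)}W(a,b)
\le p^2N_1\sum_{s=2,4,6,\dots}(\Delta p)^{s-1}
\le\frac{25}{16k^2}\cdot\frac{4}{15}\,N_1
=\frac{5}{12k^2}\sum_{(a,b)}n_1(a,b).
\]
This inequality remains true when both sums are restricted to the pairs with
$n_1(a,b)\ge1$, so one of these pairs is as required.
\end{proof}

The \emph{$(a,b)$-compression} of $L$ is the $k$-assignment $L'$ obtained by
replacing $b$ with $a$ in the list of every vertex of $B$.

\begin{lemma}\label{lem:D}
The $(a,b)$-compression $L'$ of $L$ satisfies $D(L')=D(L)-n_1(a,b)$.
\end{lemma}

\begin{proof}
For $uv\in E$, we have $\alpha(uv)=k-|L(u)\cap L(v)|$. If $uv$ joins $A$ to $B$,
then the two lists gain the common color $a$. If $uv$ joins $B$ to $B\cup C$, then
their common color $b$ is replaced by $a$. In all other cases their intersection
is unchanged.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec3}

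We first estimate the effect of one compression on the number of colorings. The
theorem then follows by induction on $D(L)$.

\subsection{The effect of one compression}

Fix a pair $(a,b)$, and let $L'$ be the $(a,b)$-compression of $L$. Let $\Qcal$ be
the set of all $(a,b)$-links. The sets $A$, $B$, $C$ and $\Qcal$ are always those
defined by $L$, even when we consider $L'$-colorings.

For a coloring $\theta$, let $U(\theta)$ be the set of vertices colored $a$ or
$b$. A link is \emph{active} in $\theta$ if all its vertices lie in $U(\theta)$.
For $M\in\{L,L'\}$ and $\Scal\subseteq\Qcal$, let $\Omega_M(\Scal)$ be the set of
$M$-colorings in which no link of $\Scal$ is active. In particular,
$|\Omega_M(\varnothing)|=P(G,M)$.

\begin{lemma}\label{lem:kempe}
$|\Omega_{L'}(\Qcal)|\le|\Omega_L(\Qcal)|$.
\end{lemma}

\begin{proof}
Let $\theta\in\Omega_{L'}(\Qcal)$ and $U=U(\theta)\subseteq A\cup B\cup C$. No
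component of $G[U]$ meets both $A$ and $B$, since a shortest path from $A$ to $B$
in $G[U]$ would be an active link. Exchange $a$ and $b$ on every component of
$G[U]$ that meets $B$. The coloring stays proper, the vertices of $U\cap B$ change
from $a$ to $b$, and all other vertices that change lie in $C$. So the result is
an $L$-coloring. It has the same set $U$, and therefore lies in $\Omega_L(\Qcal)$.
Repeating the exchange recovers $\theta$, so this map is injective.
\end{proof}

It remains to compare $|\Omega_M(\Qcal)|$ with $P(G,M)$. The next lemma serves for
both $M=L$ and $M=L'$.

\begin{lemma}\label{lem:greedy}
Let $M\in\{L,L'\}$, $\Scal\subseteq\Qcal$ and $X\subseteq V$. For any map
$\pi:X\to\{a,b\}$, at most $p^{|X|}|\Omega_M(\Scal)|$ members of $\Omega_M(\Scal)$
agree with $\pi$ on $X$.
\end{lemma}

\begin{proof}
Take such a member $\theta$, erase its colors on $X$, and color $X$ again greedily
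from the lists of $M$. This gives at least $(k-\Delta)^{|X|}$ different
$M$-colorings $\theta'$. Since $X\subseteq U(\theta)$, each has
$U(\theta')\subseteq U(\theta)$ and so lies in $\Omega_M(\Scal)$. Different choices
of $\theta$ differ outside $X$, so no $\theta'$ is obtained from two of them.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $\Scal$ be a set of links of length one, and let $uv\notin\Scal$ be another
link of length one, with $u\in A$ and $v\in B$. Then $uv$ is active in at least
$|\Omega_L(\Scal)|/(2k^2)$ members of $\Omega_L(\Scal)$.
\end{lemma}

\begin{proof}
Given $\theta\in\Omega_L(\Scal)$, recolor $u$ with $a$ and $v$ with $b$. The result
can fail to lie in $\Omega_L(\Scal)$ only if an edge $uw$ with $w\ne v$, or an edge
$vw$ with $w\ne u$, becomes monochromatic or becomes an active link. For an edge
$uw$, this requires $\theta(w)=b$ if $w\in B$, and $\theta(w)=a$ if $w\notin B$.
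For an edge $vw$, it requires $\theta(w)=a$ if $w\in A$, and $\theta(w)=b$ if
$w\notin A$.

Thus each of these at most $2\Delta$ edges excludes one color of $\{a,b\}$ at one
vertex. By Lemma~\ref{lem:greedy} and \eqref{eq:p}, at most
$2\Delta p\,|\Omega_L(\Scal)|\le\frac12|\Omega_L(\Scal)|$ choices of $\theta$ fail.
Every other choice gives a member of $\Omega_L(\Scal)$ in which $uv$ is active,
and each such member comes from at most $k^2$ choices of $\theta$.
\end{proof}

\begin{proposition}\label{prop:step}
For any pair $(a,b)$, the $(a,b)$-compression $L'$ of $L$ satisfies
\[
P(G,L)\ge P(G,L')\exp\left(\frac{n_1(a,b)}{2k^2}-\frac{64}{63}\,W(a,b)\right).
\]
\end{proposition}

\begin{proof}
Start with $\Scal=\varnothing$ and add the links of length one to $\Scal$, one at
a time. By Lemma~\ref{lem:edge}, each step multiplies $|\Omega_L(\Scal)|$ by at
most $1-1/(2k^2)$. Adding the remaining links cannot enlarge $\Omega_L(\Scal)$, so
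\begin{equation}\label{eq:upper}
|\Omega_L(\Qcal)|\le P(G,L)\exp\left(-\frac{n_1(a,b)}{2k^2}\right).
\end{equation}

Now add all the links one at a time again, this time following
$|\Omega_{L'}(\Scal)|$. If a link is active in an $L'$-coloring, then both its ends
have color $a$, and the colors $a$ and $b$ alternate along it. So a link of odd
length is never active, and a link of even length $s$ is active for only one
coloring of its $s+1$ vertices. By Lemma~\ref{lem:greedy}, adding a link of even
length $s$ multiplies $|\Omega_{L'}(\Scal)|$ by at least $1-y$, where
$y=p^{s+1}\le1/64$. Since $1-y\ge\exp(-y/(1-y))\ge\exp(-64y/63)$, we obtain
\begin{equation}\label{eq:lower}
|\Omega_{L'}(\Qcal)|\ge P(G,L')\exp\left(-\frac{64}{63}\,W(a,b)\right).
\end{equation}
The proposition follows from \eqref{eq:upper}, \eqref{eq:lower} and
Lemma~\ref{lem:kempe}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

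We prove \eqref{eq:main} by induction on $D(L)$. If $D(L)=0$, then $L$ is constant
on each component of $G$, and $P(G,L)=P(G,k)$.

Suppose that $D(L)>0$. Choose $(a,b)$ as in Lemma~\ref{lem:pair}, let $L'$ be the
$(a,b)$-compression of $L$, and write $m=n_1(a,b)\ge1$. Since
$\frac12-\frac{64}{63}\cdot\frac5{12}=\frac{29}{378}>\frac1{14}$,
Proposition~\ref{prop:step} gives
\[
P(G,L)\ge P(G,L')\exp\left(\frac{m}{14k^2}\right).
\]
By Lemma~\ref{lem:D}, $D(L')=D(L)-m<D(L)$, so the induction hypothesis gives
\[
P(G,L')\ge P(G,k)\exp\left(\frac{D(L)-m}{14k^2}\right).
\]
Together these two inequalities prove \eqref{eq:main}. In particular,
$P(G,L)\ge P(G,k)$ for every $k$-assignment $L$, and so $P_\ell(G,k)=P(G,k)$ by
\eqref{eq:trivial}. \qed

\end{document}
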